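\documentclass[pra,twocolumn,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Multiple dark-bright solitons in convex traps: absence of non-oscillatory instabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider one-dimensional Gross-Pitaevskii equations with equal couplings in a harmonic, or any uniformly convex, trap. We prove that no stationary state has a nonzero real Bogoliubov-de Gennes eigenvalue, whatever the number of components, solitons or atoms. More precisely, an explicit strip around the real axis contains no nonzero eigenvalue. Every linear instability of a trapped dark-bright soliton complex is therefore oscillatory, and the total number of unstable quartets and anomalous modes equals the number of nodes. The proof rests on an inequality for the Floquet exponents of time-periodic Jacobi matrices. Two extensions to unequal couplings are also given.
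\end{abstract}

\maketitle

\section{Introduction}

A dark soliton in one component of a Bose-Einstein condensate can bind atoms of a second component. The resulting dark-bright (DB) soliton was analyzed in a trap by Busch and Anglin \cite{BA} and has since been produced by phase imprinting \cite{becker} and by counterflow \cite{hamner}; see Ref.~\cite{review} for a review. Yan {\it et al.} \cite{yan} observed clusters of DB solitons and derived an approximate equation of motion for slow, well-separated ones. They also computed the Bogoliubov-de Gennes (BdG) spectra of stationary pairs and triples in a harmonic trap, with the bright components in or out of phase. In the parameter ranges they examined, the only instabilities were narrow windows of complex eigenvalue quartets.

The purpose of this work is to prove that this last observation is a general law. With equal couplings and a uniformly convex trap, a stationary state can never be destabilized by a real eigenvalue. The statement covers any number of components and solitons, all atom numbers, and both signs of the interaction. It involves no small parameter and no assumption on the separation of the solitons. To our knowledge it is new even for a single component.

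Section~II reviews what was known, and Section~III contains the model and the main result. The central step of the proof, an inequality for finite matrices, is established in Section~IV and carried to the continuum in Section~V. Section~VI gives the consequences for multiple DB solitons, and Section~VII concludes.

\section{Earlier results - Motivation}

The standard tool for excited states is the Hamiltonian-Krein index \cite{KKS,CP}. It determines the sum $k_r+2k_c+2k_i^-$, where $k_r$ counts positive real eigenvalues, $k_c$ complex quartets, and $k_i^-$ anomalous (negative energy) oscillation modes. The criteria of Jones and Grillakis \cite{JG} and their refinements \cite{cox} bound $k_r$ from below. Neither tool forces $k_r=0$ when the index is two or more. Even if no eigenvalue crosses the origin along a branch of solutions, a quartet may reach the real axis and split there.

The closest analytical work on trapped two-component states is that of Xu, Kevrekidis and Kapitula \cite{XKK}, who computed the index and the eigenvalues near the linear limit. Far from that limit, the spectra have been explored by numerical continuation \cite{wang1,wang2}. Recently, Liu, Du and Zhao \cite{liu} studied excited states whose two components share one profile, and relied on computed spectra to exclude real eigenvalues below the demixing threshold. For attractive interactions without a trap, the stationary states have been classified and shown to be nondegenerate \cite{GLW}.

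Real eigenvalues do occur in nearby problems. They accompany symmetry breaking in a double well \cite{kirr}. Karamatskos {\it et al.} \cite{kara} found one for the out-of-phase DB pair in a harmonic trap, with couplings $(g_{11},g_{12},g_{22})=(0.97,1,1.03)$. A proof must therefore use both the shape of the trap and the equality of the couplings.

\section{Model and theoretical setup}

\subsection{Coupled GPEs and stationary states}

We study the Gross-Pitaevskii equations (GPEs)
\begin{equation}
i\partial_t\psi_j=-\tfrac12\partial_x^2\psi_j+V\psi_j+g\sum_{l=1}^K|\psi_l|^2\psi_j,
\label{gpe}
\end{equation}
for $j=1,\dots,K$, with real $g\neq0$ and
\begin{equation}
V\in C^2(\mathbb R),\qquad \inf_x V''(x)>0.
\label{convex}
\end{equation}
The model of Ref.~\cite{yan} is $K=2$, $g=1$, $V=\Omega^2x^2/2$. Below, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\mathbb R)$.

A stationary state is a solution $\psi_j=e^{-i\mu_jt}u_j(x)$ with each $u_j$ a nonzero element of $\Sigma=\{u\in H^1:\int|V||u|^2dx<\infty\}$. Put
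\begin{equation}
\rho=g\sum_j|u_j|^2,\quad W=V+\rho,\quad H=-\tfrac12\partial_x^2+W.
\end{equation}
All the $u_j$ are eigenfunctions of the same operator $H$, whose spectrum is discrete and simple. We may thus take $u_j=\sqrt{N_j}\,\phi_j$, where $\phi_j$ is real and normalized and has some number $n_j$ of zeros. In the tails $|u_j|$ is convex and decaying, so $u_j'$ is bounded. Hence $W\in C^2$ and $W'\to\pm\infty$ as $x\to\pm\infty$.

Such states exist for all $n_j\ge0$ and $N_j>0$. Indeed, let $E_n(h)$, $n=0,1,\dots$, be the eigenvalues of $-\frac12\partial_x^2+V+h$. They are weakly continuous in $h\in L^2$ and bounded by $C_n(1+\|h\|^{4/3})$. Therefore $g\sum_jN_jE_{n_j}(h)-\frac12\|h\|^2$ has a maximizer, and its Euler-Lagrange equation is $h=g\sum_jN_j\phi_j^2$.

\subsection{Excitation spectrum and main result}

Let $L_j=H-\mu_j$. Perturbing the real and imaginary parts of $u_j$ by $a_je^{\lambda t}$ and $b_je^{\lambda t}$ gives the BdG problem
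\begin{equation}
\begin{gathered}
\lambda a_j=L_jb_j,\qquad \lambda b_j=-L_ja_j-hu_j,\\
h=2g\sum_lu_la_l .
\end{gathered}
\label{bdg}
\end{equation}
Its spectrum is discrete and symmetric with respect to both axes. We attach three numbers to the state:
\begin{equation}
\begin{gathered}
\delta=\min_j\,{\rm dist}\big(\mu_j,\ {\rm spec}\,H\setminus\{\mu_j\}\big),\\
\Gamma=|g|\sum_j\sup_x u_j^2,\qquad r=\sup_x\frac{\rho''}{V''}.
\end{gathered}
\end{equation}
Here $r>0$ because $\rho$ is nonzero and decays, and $r<\infty$ by Eq.~(\ref{tail}) below.

\begin{theorem}\label{main}
Assume (\ref{convex}). For every stationary state of Eq.~(\ref{gpe}), each nonzero eigenvalue of (\ref{bdg}) satisfies
\begin{equation}
(\im\lambda)^2\ \ge\ \frac{\delta^3}{\delta+2(1+r)\Gamma}\ >0 .
\label{strip}
\end{equation}
In particular, there is no nonzero real eigenvalue.
\end{theorem}

In the linear limit $\Gamma=0$ the bound reads $|\im\lambda|\ge\delta$, and it is attained by the lowest mode.

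\subsection{Reduction to the density response}

Let $P_j$ project onto the orthogonal complement of $u_j$. For $|\im\lambda|<\delta$ we define bounded operators
\begin{equation}
\begin{gathered}
\chi_j(\lambda)h=-u_j\big[(L_j+i\lambda)^{-1}+(L_j-i\lambda)^{-1}\big]P_j(u_jh),\\
\chi(\lambda)=g\sum_j\chi_j(\lambda),
\end{gathered}
\label{chi}
\end{equation}
where the inverses act on the range of $P_j$. If $\lambda\ne0$ is an eigenvalue in this strip, Eq.~(\ref{bdg}) gives $a_j\perp u_j$ and
\[
(L_j\pm i\lambda)(a_j\mp iP_jb_j)=-P_j(u_jh).
\]
Hence $2u_ja_j=\chi_j(\lambda)h$, and
\begin{equation}
h=\chi(\lambda)h,\qquad h\neq0,
\label{fixed}
\end{equation}
since $h=0$ would force $a_j=b_j=0$. For real $\lambda$ the operator $\chi(\lambda)$ is self-adjoint. Theorem~\ref{main} will follow from the next bound.

\begin{theorem}\label{resp}
Assume (\ref{convex}). For every stationary state, every real $\sigma$ and every $h\in L^2$,
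\begin{equation}
\langle h,\chi(\sigma)h\rangle\le\frac{r}{1+r}\,\|h\|^2 .
\label{response}
\end{equation}
\end{theorem}

For $g>0$ the difficulty comes from the levels of $H$ below $\mu_j$. They contribute positively to $\chi$, and their weight grows with the atom number. Our starting point is that $\langle h,\chi(\sigma)h\rangle$ is also a second-order shift of Floquet exponents for the {\it imaginary-time} equation with potential $W+h\cos\sigma t$. On a lattice, such exponents can be controlled exactly.

\section{An inequality for Jacobi matrices}

By a Jacobi matrix we mean a real symmetric tridiagonal $M\times M$ matrix with positive off-diagonal entries. Let $J$ be one with zero diagonal, off-diagonal entries $\beta_1,\dots,\beta_{M-1}$, eigenvalues $z_1>\dots>z_M$ and real orthonormal eigenvectors $e_i$. Given real numbers $\gamma_i$, set $v_0=v_M=0$ and
\begin{equation}
v_k=\beta_k^2+\beta_k\sum_i\gamma_i\,e_i(k)e_i(k+1),\quad 0<k<M.
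\label{v}
\end{equation}
The sequence $v_k$ will play the role of the inverted trap.

\begin{proposition}\label{lattice}
Suppose that $\kappa_k\equiv2v_k-v_{k-1}-v_{k+1}\ge0$ for $0<k<M$. Let $Y$ be real, symmetric and tridiagonal, with zero diagonal and off-diagonal entries $y_k$. Then, for all $\sigma>0$,
\begin{multline}
\sum_k\Big(1+\frac{v_k}{\beta_k^2}\Big)y_k^2\\
+\sum_i\gamma_i\re\big[Ye_i\cdot(z_i+i\sigma-J)^{-1}Ye_i\big]\ge0 .
\label{latineq}
\end{multline}
\end{proposition}

The proof occupies this section. Conjugation by ${\rm diag}((-1)^k)$ reverses the signs of $J$ and $Y$. Thus $z_{M+1-i}=-z_i$ and $e_{M+1-i}(k)=\pm(-1)^ke_i(k)$, and the coefficients of $\gamma_i$ in (\ref{v}) and (\ref{latineq}) are odd under $i\to M+1-i$. We may therefore assume $\gamma_{M+1-i}=-\gamma_i$.

For a Jacobi matrix $A$ with arbitrary diagonal, off-diagonal entries $\alpha_k$ and eigenvalues $\zeta_1>\dots>\zeta_M$, define
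\begin{equation}
\begin{gathered}
G(A)=\tfrac12\tr A^2-\sum_kv_k\ln\alpha_k^2,\\
F(A)=G(A)+\sum_i\gamma_i\zeta_i .
\end{gathered}
\end{equation}
Functionals like $G$, with constant $v_k$, appear in the sum rules of Killip and Simon \cite{KS}. The matrix $J$ is a critical point of $F$. Indeed, the derivatives with respect to the off-diagonal entries vanish by (\ref{v}). Those with respect to the diagonal entries equal $\sum_i\gamma_ie_i(k)^2$, which vanishes by the antisymmetry of $\gamma$.

\subsection{Convexity in spectral variables}

We use the following classical facts \cite{szego,moser}. Given $\zeta_1>\dots>\zeta_M$ and $w_i>0$, there is a unique Jacobi matrix $A(\zeta,w)$ with these eigenvalues whose normalized eigenvectors have squared first components $w_i/\sum_lw_l$. It depends smoothly on $(\zeta,w)$, and every Jacobi matrix arises in this way. Moreover,
\begin{equation}
\alpha_k^2=\frac{D_{k+1}D_{k-1}}{D_k^2},\qquad
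D_k=\sum_{|S|=k}\Delta_S^2\prod_{i\in S}w_i,
\label{hankel}
\end{equation}
where $S\subset\{1,\dots,M\}$, $\Delta_S=\prod_{i<j\in S}(\zeta_i-\zeta_j)$ and $D_0=1$.

For any sequence $\ell_0=0,\ell_1,\dots,\ell_M$, summation by parts gives
\begin{multline}
-\sum_{k=1}^{M-1}v_k(\ell_{k+1}-2\ell_k+\ell_{k-1})\\
=\sum_{k=1}^{M-1}\kappa_k\ell_k-v_{M-1}\ell_M .
\label{parts}
\end{multline}
Taking $\ell_k=\ln D_k$, we obtain
\begin{equation}
G=\tfrac12\sum_i\zeta_i^2+\sum_{k=1}^{M-1}\kappa_k\ln D_k-v_{M-1}\ln D_M .
\label{Gspec}
\end{equation}
Now write $w_i=e^{q_i}/\prod_{j\ne i}|\zeta_i-\zeta_j|$. Then
\begin{equation}
D_k=\sum_{|S|=k}\exp\Big(\sum_{i\in S}q_i-\!\!\sum_{i\in S,\,j\notin S}\!\!\ln|\zeta_i-\zeta_j|\Big).
\end{equation}
These are the expressions in Ruijsenaars' action-angle map for the open Toda lattice \cite{ruij,feher}.

Each exponent is convex on the convex set $\{\zeta_1>\dots>\zeta_M\}\times\mathbb R^M$. Hence $\ln D_k$ is convex in $(\zeta,q)$, while $\ln D_M=\sum_iq_i$ is linear. Since $\kappa_k\ge0$, the function $F$ is convex in these variables, and its critical point is a global minimum:
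\begin{equation}
F(A)\ge F(J)\quad\text{for every Jacobi matrix }A.
\label{min}
\end{equation}

\subsection{Removing a periodic time dependence}

Fix a period $T$, and denote averages over it by an overline. Let $A(t)$ be a continuous $T$-periodic family of Jacobi matrices, uniformly close to $J$. The monodromy matrix of $\dot\psi=A(t)\psi$ is close to $e^{TJ}$. Its eigenvalues therefore have the form $e^{T\zeta_i}$, with real Floquet exponents $\zeta_1>\dots>\zeta_M$.

\begin{lemma}\label{floquet}
If $A(t)$ is sufficiently close to $J$, there is a constant Jacobi matrix $A_*$ whose eigenvalues are the Floquet exponents $\zeta_i$ and for which $G(A_*)\le\overline{G(A)}$.
\end{lemma}

{\it Proof.} Let $\Psi(t)$ be a real fundamental matrix with $\Psi(t+T)=\Psi(t)e^{TZ}$, where $Z={\rm diag}(\zeta_i)$. We choose $\Psi(0)$ close to the matrix with columns $e_i$.

(i) {\it The trace.} Factor $\Psi=OR$, with $O$ orthogonal and $R$ upper triangular with positive diagonal. Then $(O^{\sf T}AO)_{ii}=\frac{d}{dt}\ln R_{ii}$, because $O^{\sf T}\dot O$ is antisymmetric. Uniqueness of the factorization gives $R(t+T)=R(t)e^{TZ}$. Thus $\zeta_i$ is the average of $(O^{\sf T}AO)_{ii}$, and
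\begin{equation}
\sum_i\zeta_i^2\le\overline{\tr A^2}.
\label{trace}
\end{equation}

(ii) {\it Minors.} The matrix $\Psi^\dagger\equiv(\Psi^{-1})^{\sf T}$ solves the same equation with $A$ replaced by $-A$, and has exponents $-\zeta_i$. Let $X_S$ and $X_S^\dagger$ be the minors of $\Psi$ and $\Psi^\dagger$ with columns $S$ and rows $1,\dots,|S|$; both equal $1$ for $S=\emptyset$. The products $p_S=X_SX_S^\dagger$ are $T$-periodic. By the Cauchy-Binet formula,
\begin{equation}
\sum_{|S|=k}p_S(t)=1\qquad(0\le k\le M).
\label{CB}
\end{equation}
For $A=J$, the product $p_S$ is the square of a minor of the eigenvector matrix. That minor is a nonzero multiple of a Vandermonde determinant, since $e_i(1)\ne0$ and $e_i(k)/e_i(1)$ is a polynomial of degree exactly $k-1$ in $z_i$. By continuity, all $p_S(t)$ are positive when $A(t)$ is close to $J$.

(iii) {\it A four-term inequality.} Let $|S|=k\le M-2$, let $i\neq j$ lie outside $S$, and write $Si$ for $S\cup\{i\}$. Since $A$ is tridiagonal,
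\[
\dot X_{Si}=(A_{11}+\dots+A_{k+1,k+1})X_{Si}+\alpha_{k+1}\hat X_{Si},
\]
where $\hat X_{Si}$ is the minor with rows $1,\dots,k,k+2$. Sylvester's determinant identity states that $X_{Si}\hat X_{Sj}-\hat X_{Si}X_{Sj}=\pm X_SX_{Sij}$. Therefore
\begin{equation}
\frac{d}{dt}\ln\Big|\frac{X_{Sj}}{X_{Si}}\Big|=\pm\,\alpha_{k+1}\frac{X_SX_{Sij}}{X_{Si}X_{Sj}} .
\end{equation}
The right side is periodic and never vanishes, and the left side has average $\zeta_j-\zeta_i$. By Jensen's inequality, the average of the logarithm of the modulus of the right side is at most $\ln|\zeta_i-\zeta_j|$. (Jensen's inequality plays a similar role for the principal exponent of parabolic equations \cite{HSV}.) The same argument applies to $X^\dagger$. Adding the two results, we find
\begin{equation}
\overline{\ln\Big(\alpha_{k+1}^2\,\frac{p_S\,p_{Sij}}{p_{Si}\,p_{Sj}}\Big)}\le\ln(\zeta_i-\zeta_j)^2 .
\label{jensen}
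\end{equation}

Define $\ell_k$ by $\ell_0=\ell_1=0$ and $\ell_{k+1}-2\ell_k+\ell_{k-1}=\overline{\ln\alpha_k^2}$, and put
\[
\vartheta(S)=\overline{\ln p_S}+\ell_{|S|}-\ln\Delta_S^2 .
\]
Then $\vartheta(\emptyset)=0$, and (\ref{jensen}) becomes
\begin{equation}
\vartheta(Sij)-\vartheta(Sj)\le\vartheta(Si)-\vartheta(S).
\label{submod}
\end{equation}
In other words, $\vartheta$ is submodular: the gain from adding an element does not increase when the set is enlarged.

(iv) {\it Choice of the weights.} We follow Edmonds' greedy construction \cite{edmonds}. With $[i]=\{1,\dots,i\}$ and $[0]=\emptyset$, set
\[
\ln w_i=\vartheta([i])-\vartheta([i-1]).
\]
For $i\in S$, repeated use of (\ref{submod}) gives $\ln w_i\le\vartheta(S\cap[i])-\vartheta(S\cap[i-1])$. Summing over $i\in S$ yields $\sum_{i\in S}\ln w_i\le\vartheta(S)$, with equality for $S=[M]$.

Let $A_*=A(\zeta,w)$. By (\ref{hankel}), Jensen's inequality and (\ref{CB}), its determinants obey
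\[
D_k\le e^{\ell_k}\sum_{|S|=k}\exp\overline{\ln p_S}\le e^{\ell_k}\sum_{|S|=k}\overline{p_S}=e^{\ell_k}.
\]
For $k=M$ there is equality, because $p_{[M]}=1$. Finally, Eq.~(\ref{parts}) gives
\[
\overline{G(A)}=\tfrac12\overline{\tr A^2}+\sum_{k=1}^{M-1}\kappa_k\ell_k-v_{M-1}\ell_M .
\]
Comparing this with (\ref{Gspec}), and using (\ref{trace}) and $\kappa_k\ge0$, proves the lemma. \hfill$\square$

\subsection{Expansion to second order}

Take $A(t)=J+sY\cos\sigma t$, with $T=2\pi/\sigma$ and $s$ small. Lemma~\ref{floquet} and Eq.~(\ref{min}) give
\begin{equation}
\overline{G(A)}+\sum_i\gamma_i\zeta_i(s)\ge F(A_*)\ge F(J).
\label{nonlin}
\end{equation}
A direct expansion shows that
\[
\overline{G(A)}=G(J)+\frac{s^2}{2}\sum_k\Big(1+\frac{v_k}{\beta_k^2}\Big)y_k^2+O(s^3).
\]
The multipliers are simple, so the Floquet solutions are analytic in $s$. Write them as $e^{\zeta_it}(e_i+s\xi_i+\cdots)$, with periodic $\xi_i$. At first order $\zeta_i$ is unchanged, and
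\[
\xi_i=\re\big[e^{i\sigma t}(z_i+i\sigma-J)^{-1}Ye_i\big].
\]
The solvability condition at the next order identifies the coefficient of $s^2$ in $\zeta_i$ as the average of $\cos(\sigma t)\,Ye_i\cdot\xi_i$. Thus
\[
\zeta_i=z_i+\frac{s^2}{2}\re\big[Ye_i\cdot(z_i+i\sigma-J)^{-1}Ye_i\big]+O(s^3).
\]
Inserting both expansions into (\ref{nonlin}) and letting $s\to0$ gives (\ref{latineq}). Proposition~\ref{lattice} is proved.

\section{Continuum limit and proof of the theorems}

\begin{proposition}\label{cont}
Let $W\in C^2(\mathbb R)$ satisfy $W'\to\pm\infty$ as $x\to\pm\infty$. Let $\phi_1,\dots,\phi_K$ be real normalized eigenfunctions of $H=-\frac12\partial_x^2+W$, with eigenvalues $\mu_j$. Suppose that the real numbers $c_j$ satisfy $\inf_x(W-\sum_jc_j\phi_j^2)''>0$. Then, for $\sigma>0$ and real $h\in L^2$,
\begin{equation}
\|h\|^2+2\sum_jc_j\re\big\langle h\phi_j,(H-\mu_j+i\sigma)^{-1}h\phi_j\big\rangle\ge0 .
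\label{contineq}
\end{equation}
\end{proposition}

By density it suffices to treat $h\in C_c^\infty$. We first pass to a finite interval and then to a lattice.

\subsection{Reduction to a finite interval}

Impose Dirichlet conditions at $x=\pm R$, and let $\mu_j^R,\phi_j^R$ be the eigenpairs with the same nodal numbers. As $R\to\infty$, monotone convergence of the quadratic forms gives strong convergence of the resolvents. Also $\mu_j^R\to\mu_j$ and, with suitable signs, $\phi_j^R\to\phi_j$ in $L^2$. By the differential equation, the eigenfunctions converge in $C^2$ on compact sets as well.

To control the tails, choose $x_0$ such that $W'>0$ and $W>\mu_j^R$ on $[x_0,\infty)$, for all $j$ and all large $R$. Write $\phi=\phi_j^R$ and $\mu=\mu_j^R$. On $[x_0,R]$ the function $|\phi|$ is convex and decreasing, so
\[
(x-x_0)\phi'(x)^2\le\int\phi'^2dx\le C,
\]
with $C$ independent of $R$. The quantity $\frac12\phi'^2-(W-\mu)\phi^2$ has derivative $-W'\phi^2\le0$ and is nonnegative at $x=R$. It is therefore nonnegative on $[x_0,R]$. Since $(\phi^2)''=2\phi'^2+4(W-\mu)\phi^2$, we obtain
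\begin{equation}
0\le(\phi^2)''\le4\phi'^2\le\frac{4C}{x-x_0}\qquad(x_0<x\le R).
\label{tail}
\end{equation}
The left tail is treated in the same way, and the bound passes to the limit $R\to\infty$.

Hence $(\phi_j^2)''$ is bounded, and $[(\phi_j^R)^2-\phi_j^2]''$ tends to zero uniformly on $[-R,R]$. The convexity hypothesis thus holds for the Dirichlet problem when $R$ is large. It is enough to prove (\ref{contineq}) for that problem, so we fix $R$ and drop the superscript.

\subsection{Discretization}

Let $\epsilon=2R/(M+1)$ and $x_k=-R+k\epsilon$. Denote by $W_k$ and $h_k$ the values of $W$ and $h$ at $x_k+\epsilon/2$. For small $\epsilon$ we define $J$ and $Y$ by
\begin{equation}
\beta_k=1-\epsilon^2W_k,\qquad y_k=h_k/2 .
\end{equation}
With $f_0=f_{M+1}=0$, the matrix $H_\epsilon=(2-J)/(2\epsilon^2)$ acts as
\begin{multline}
(H_\epsilon f)_k=-\frac{f_{k+1}-2f_k+f_{k-1}}{2\epsilon^2}\\
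+\tfrac12(W_kf_{k+1}+W_{k-1}f_{k-1}),
\label{scheme}
\end{multline}
while $Y$ approximates multiplication by $h$.

Viewed as a recursion from the left endpoint, $(H_\epsilon-E)f=0$ is a consistent one-step scheme for $f$ and its difference quotient. By the discrete Gronwall inequality, the solution with $f_0=0$, $f_1=\epsilon$ converges to the corresponding solution of the differential equation. The convergence is uniform in $k$ and locally uniform in $E\in\mathbb C$. It includes the first difference quotients and, by (\ref{scheme}), the second ones.

The eigenvalues of $H_\epsilon$ are the zeros of $f_{M+1}$ as a function of $E$. They are real and uniformly bounded below, so by Hurwitz's theorem each converges to the Dirichlet eigenvalue of the same index. Let $\mu_j^\epsilon\to\mu_j$, and normalize the eigenvector $f^j$ by $\epsilon\sum_k(f_k^j)^2=1$. Then $f^j$ converges uniformly to $\phi_j$, together with two difference quotients. The same shooting argument with a source term gives
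\[
(H_\epsilon-\mu_j^\epsilon+i\sigma)^{-1}Yf^j\to(H-\mu_j+i\sigma)^{-1}h\phi_j
\]
uniformly, because $\mu_j-i\sigma$ is not an eigenvalue.

Assign the weight $\gamma=2\epsilon c_j$ to the eigenvector $\sqrt\epsilon f^j$, adding the weights if a level is repeated, and the weight zero to all others. With $\rho_k=\sum_jc_jf_k^jf_{k+1}^j$, Eq.~(\ref{v}) becomes
\begin{equation}
v_k=1-2\epsilon^2(W_k-\rho_k)+\epsilon^4(W_k^2-2W_k\rho_k).
\end{equation}
Uniformly for $2\le k\le M-2$, this gives
\[
\epsilon^{-4}\kappa_k=2\Big(W-\sum_jc_j\phi_j^2\Big)''(x_k)+o(1)>0 .
\]
At the ends, $\kappa_1$ and $\kappa_{M-1}$ tend to $1$ because $v_0=v_M=0$. Proposition~\ref{lattice} therefore applies for small $\epsilon$. We use it with $2\epsilon^2\sigma$ in place of $\sigma$ and multiply by $2\epsilon$:
\begin{multline*}
\frac\epsilon2\sum_k\Big(1+\frac{v_k}{\beta_k^2}\Big)h_k^2\\
+2\sum_jc_j\re\big[\epsilon\,Yf^j\cdot(H_\epsilon-\mu_j^\epsilon+i\sigma)^{-1}Yf^j\big]\ge0 .
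\end{multline*}
Since $v_k/\beta_k^2\to1$ uniformly, the limit $\epsilon\to0$ is (\ref{contineq}). Proposition~\ref{cont} is proved.

\subsection{Proof of Theorems \ref{resp} and \ref{main}}

Consider a stationary state, and take $c_j=(1+\eta)gN_j$ with $0<\eta<1/r$. Then $W-\sum_jc_j\phi_j^2=V-\eta\rho$, and
\[
(V-\eta\rho)''\ge(1-\eta r)V''.
\]
So Proposition~\ref{cont} applies. The component of $h\phi_j$ along $\phi_j$ does not contribute to the real part in (\ref{contineq}), which consequently reads
\[
(1+\eta)\langle h,\chi(\sigma)h\rangle\le\|h\|^2 .
\]
Letting $\eta\to1/r$ gives (\ref{response}) for $\sigma>0$ and real $h$. The operator $\chi(\sigma)$ is real, symmetric, even in $\sigma$ and continuous in norm. The bound therefore holds for all real $\sigma$ and complex $h$, which proves Theorem~\ref{resp}.

Now let $\lambda=\sigma+i\nu\ne0$ be an eigenvalue. If $|\nu|\ge\delta$, then (\ref{strip}) is immediate, so assume $|\nu|<\delta$. For a nonzero eigenvalue $E$ of $L_j$, put $z=E+i\sigma$, so that $|z|\ge\delta$. Then
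\begin{multline*}
\Big|\re\Big[\frac1{E+i\lambda}+\frac1{E-i\lambda}-\frac2z\Big]\Big|\\
=\Big|\re\frac{2\nu^2}{z(z^2-\nu^2)}\Big|\le\frac{2\nu^2}{\delta(\delta^2-\nu^2)} .
\end{multline*}
We take the real part of the inner product of (\ref{fixed}) with $h$. The spectral theorem and Theorem~\ref{resp} give
\[
1\le\frac r{1+r}+\frac{2\Gamma\nu^2}{\delta(\delta^2-\nu^2)} .
\]
Solving for $\nu^2$ yields (\ref{strip}), and Theorem~\ref{main} is proved.

\section{Multiple dark-bright solitons in the trap}

\subsection{Counting anomalous and unstable modes}

Let $L_-={\rm diag}(L_j)$ and $L_+=L_-+2g\,uu^{\sf T}$, where $u=(u_1,\dots,u_K)^{\sf T}$. Let $\mathcal C$ be the space of vectors $a$ with $a_j\perp u_j$ for all $j$. We use the index theorem \cite{KKS,CP} in the following form. Suppose that $L_+$ is invertible and that its quadratic form is nondegenerate on $\mathcal C$. Then the zero eigenvalue of (\ref{bdg}) has algebraic multiplicity $2K$, and
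\begin{equation}
k_r+2k_c+2k_i^-={\rm n}(L_-)+{\rm n}(L_+|_{\mathcal C}).
\label{index}
\end{equation}
Here ${\rm n}$ is the number of negative directions. The numbers $k_r$ and $k_c$ count, with algebraic multiplicity, the eigenvalues on the positive real axis and in the open first quadrant. The number $k_i^-$ counts the negative directions of the energy on the generalized eigenspaces with $\lambda\in i(0,\infty)$.

\begin{corollary}\label{count}
Assume (\ref{convex}), and let the nodal numbers $n_j$ be distinct. Then, for all atom numbers, the zero eigenvalue has algebraic multiplicity $2K$, and
\begin{equation}
k_r=0,\qquad k_c+k_i^-=n_1+\dots+n_K .
\end{equation}
\end{corollary}

{\it Proof.} Sturm's theorem gives ${\rm n}(L_-)={\rm n}(L_-|_{\mathcal C})=\sum_jn_j$. Consider the form of $L_-+2\tau g\,uu^{\sf T}$ on $\mathcal C$, for $0\le\tau\le1$. A null vector satisfies $a_j=-\tau L_j^{-1}P_j(u_jh)$, with $h=2g\sum_lu_la_l$. Hence $h=\tau\chi(0)h$, and Theorem~\ref{resp} forces $h=0$ and $a=0$. The form is thus nondegenerate for every $\tau$. Its spectrum is discrete and continuous in $\tau$, so ${\rm n}(L_+|_{\mathcal C})=\sum_jn_j$.

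Next, suppose that $L_+a=0$. Then $\langle h,u_j^2\rangle=0$ and $a_j=\theta_ju_j-L_j^{-1}P_j(u_jh)$ for some constants $\theta_j$. It follows that
\[
h-\chi(0)h=2g\sum_j\theta_ju_j^2 .
\]
Pairing with $h$ gives $h=0$, and so $\sum_j\theta_ju_j^2=0$. The operator $-\frac14\partial_x^3+2W\partial_x+W'$ maps $u_j^2$ to $2\mu_j(u_j^2)'$. Applying it and integrating, repeatedly, we find $\sum_j\theta_j\mu_j^mu_j^2=0$ for all $m\ge0$. The $\mu_j$ are distinct, so all $\theta_j$ vanish and $L_+$ is invertible. The claim now follows from (\ref{index}) and Theorem~\ref{main}. \hfill$\square$

In the setting of Ref.~\cite{yan}, an in-phase state of $\mathcal N$ DB solitons has $(n_1,n_2)=(\mathcal N,0)$. A state with alternating bright phases has $(n_1,n_2)=(\mathcal N,\mathcal N-1)$. Therefore
\begin{equation}
k_c+k_i^-=\begin{cases}\mathcal N&\text{(in phase)},\\ 2\mathcal N-1&\text{(out of phase)}.\end{cases}
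\end{equation}
A spectrally stable out-of-phase pair thus has three anomalous modes, one more than the two positional modes of Ref.~\cite{yan}. The third was identified numerically with an exchange of bright atoms \cite{kara}. The value of the index agrees with that found near the linear limit in Ref.~\cite{XKK}.

Along any branch of these states, eigenvalues can neither pass through the origin nor reach the real axis. Stability can therefore be lost only through a Hamiltonian-Hopf bifurcation at nonzero frequency. In particular, the real instability of Ref.~\cite{kara} depends on the small difference between the couplings used there. With equal couplings it does not occur at any atom number.

\subsection{Unequal couplings}

Let us replace the nonlinearity of Eq.~(\ref{gpe}) by $\sum_lg_{jl}|\psi_l|^2\psi_j$, with $g_{jl}=g_{lj}$. Now $L_j=-\frac12\partial_x^2+V+\sum_lg_{jl}u_l^2-\mu_j$. The reduction of Section~III\,C shows that a real eigenvalue $\sigma\neq0$ yields a nonzero solution of
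\begin{equation}
h_j=\sum_lg_{jl}\,\chi_l(\sigma)h_l,\qquad j=1,\dots,K.
\label{system}
\end{equation}

\begin{corollary}
Assume (\ref{convex}). There is no nonzero real eigenvalue in either of the following cases.

(a) The matrix $(g_{jl})$ is nonzero and positive semidefinite with nonnegative entries, and the components share one profile, $u_j=\sqrt{N_j}\,\phi$.

(b) The nodal numbers are fixed, the atom numbers lie in a fixed compact subset of $(0,\infty)^K$, and $\max_{j,l}|g_{jl}-g|$ is smaller than a positive constant that depends only on these data, $g$ and $V$.
\end{corollary}

{\it Proof.} (a) Stationarity requires $c=\sum_lg_{jl}N_l$ to be independent of $j$. Then $\phi$ is a one-component state with coupling $c>0$. If $\chi$ is its response operator, then $\chi_l=(N_l/c)\chi$. The matrix $(g_{jl}N_l/c)$ is stochastic and similar to a positive semidefinite matrix, so it is diagonalizable with eigenvalues $\tau\in[0,1]$. Equation~(\ref{system}) splits into equations $h=\tau\chi(\sigma)h$, which have only the zero solution by Theorem~\ref{resp}.

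(b) Otherwise there is a sequence of states with $g_{jl}\to g$, each having an eigenvalue $\sigma>0$. The mean-field potentials are bounded in $L^1$. By the min-max principle the $\mu_j$ are bounded, and so the $u_j$ are bounded in $\Sigma$, which embeds compactly in $L^2\cap L^\infty$. A subsequence therefore converges uniformly to a stationary state of Eq.~(\ref{gpe}), and the $L_j$ converge in the norm-resolvent sense.

The eigenvalues $\sigma$ are bounded, since the BdG operators are uniformly bounded perturbations of skew-adjoint ones. We may thus assume $\sigma\to\sigma_*\ge0$, and then the operators $\chi_l(\sigma)$ converge in norm. The limiting map $(h_j)\mapsto(h_j-g\sum_l\chi_l(\sigma_*)h_l)$ is invertible, because $1-\chi(\sigma_*)$ is invertible by Theorem~\ref{resp}. Invertibility is an open condition, which contradicts (\ref{system}). \hfill$\square$

For two components with $g_{11}=g_{22}>0$, part (a) covers the whole range $0\le g_{12}\le g_{11}$, for any number of nodes. In this range it proves the absence of real eigenvalues seen numerically in Ref.~\cite{liu}.

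\section{Conclusions and discussion}

We have shown that, with equal couplings and a uniformly convex trap, every nonzero BdG mode of every stationary state oscillates, with a frequency bounded below by Eq.~(\ref{strip}). The pattern found numerically for two and three DB solitons in Ref.~\cite{yan} thus holds for all trapped complexes and all atom numbers. The trap enters the proof through the sign of its curvature, which becomes the sign of the coefficients $\kappa_k$. The equality of the couplings makes all components eigenfunctions of one operator.

The result cannot be strengthened to spectral stability. Oscillatory instabilities occur already for the two-node state near the linear limit \cite{zez,XKK}, and in the windows computed in Ref.~\cite{yan}. We have bounded their number and their frequencies, but we have not located the windows. The constant in part (b) of Corollary~2 is not explicit, and Ref.~\cite{kara} indicates that it can be smaller than the asymmetry between rubidium scattering lengths.

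Two questions remain open. The width of the strip (\ref{strip}) depends on the state, and it would be interesting to know whether the ratio of growth rate to frequency obeys a universal bound. It would also be useful to determine the full region of couplings $g_{jl}$ in which real eigenvalues are absent at all atom numbers.

\end{document}
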